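\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,stmaryrd,hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\es}[2]{[#1{\leftarrow}#2]}                  % explicit substitution
\newcommand{\sks}[2]{[#1{\Leftarrow}#2]}                 % skeletal substitution
\newcommand{\any}[2]{\llbracket#1{\leftarrow}#2\rrbracket} % either of the two
\newcommand{\p}[1]{\langle#1\rangle}                     % plugging
\newcommand{\pp}[1]{\langle\!\langle#1\rangle\!\rangle}  % plugging without capture
\newcommand{\hole}{\p{\cdot}}
\newcommand{\I}{\mathtt{I}}
\newcommand{\dB}{\mathtt{dB}}
\newcommand{\ls}{\mathtt{ls}}
\newcommand{\sk}{\mathtt{sk}}
\newcommand{\sub}{\mathtt{ss}}
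\newcommand{\sea}{\mathtt{sea}}
\newcommand{\low}{\mathtt{low}}
\newcommand{\skel}{\mathtt{skel}}
\newcommand{\skdec}{\mathtt{skdec}}
\newcommand{\stk}{\mathtt{stk}}
\newcommand{\env}{\mathtt{env}}
\newcommand{\bigo}{\mathcal{O}}

\title{The Cost of Skeletal Call-by-Need, Directly}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Skeletal call-by-need, or fully lazy sharing, copies only the part of a function that depends on its bound variables. Accattoli, Magliocca, Peyrot, and Sacerdoti Coen showed that it can be implemented with bi-linear overhead, and that it can beat call-by-need exponentially in both time and space.

We give short, self-contained proofs of both results. For the overhead, skeletons are found by computing a minimum over the syntax tree, with no backward pointers, and machine states are treated as encodings of evaluation contexts, with no structural equivalence. For the speed-up, we use a family of terms whose evaluation follows from one plain induction in each calculus.
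\end{abstract}

\section{Introduction}

Call-by-need (CbNeed) evaluates an argument at most once, but it copies the whole body of a function at every call. Wadsworth \cite{Wad} observed that the sub-terms that do not depend on the bound variables can stay shared. These sub-terms form the \emph{flesh} of the function, and the rest is its \emph{skeleton}. Balabonski \cite{Bal} unified the many versions of this idea, and Kesner et al.\ \cite{KPV} expressed it as a strategy of a calculus with explicit substitutions.

Accattoli, Magliocca, Peyrot, and Sacerdoti Coen \cite{AMPS} call this strategy \emph{Skeletal CbNeed} and prove two results about its cost. On some terms, it needs linear time and space where CbNeed needs exponential time and space. Moreover, an abstract machine, the \emph{Skeletal MAD}, performs $b$ $\beta$-steps from a term $t$ in time $\bigo(|t|\cdot(b+1))$.

\paragraph{This Paper.} We reprove both results (Theorems~\ref{thm:speedup} and~\ref{thm:main}), for the same calculi and the same machine, including the correctness of the machine. We take definitions from the literature, but no lemmas.

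\paragraph{The Speed-Up.} In the family of \cite{AMPS}, the duplicated code is open. The proof then has to track environments, through auxiliary families of contexts and a structural equivalence. We keep their idea of calling a function twice, but make its body \emph{closed}. The induction hypothesis then applies unchanged in every evaluation context.

\paragraph{Skeletons.} In \cite{AMPS}, skeletons are computed by a six-rule rewriting system on marked terms, which recasts an algorithm of Shivers and Wand \cite{SW}. It needs pointers to parents and to variable occurrences, and its soundness takes a long case analysis. Its running time is linear in the \emph{skeleton}. Our starting point is that time linear in the \emph{value} is enough, because values are never larger than the initial term. One integer per node achieves this.

Labelling variables with the depth of their binders comes from the fully lazy $\lambda$-lifting of Hughes \cite{Hug} and of Peyton Jones and Lester \cite{PJL}. They need the innermost binder of a free variable. For a single value, the outermost binder of any variable suffices, and this is a plain minimum, like Tarjan's low-points \cite{Tar}. We also recover the sharper bound of \cite{AMPS}, by a short reachability argument.

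\paragraph{The Machine.} Correctness is proved in \cite{AMPS} by distillation \cite{ABM}. States are read back to terms, and the mismatch is absorbed by a structural equivalence that has to be a strong bisimulation. We translate in the opposite direction, from evaluation contexts to states. The simulation is then a six-row table, with no equivalence and no separate invariants of the machine. Viewing states as evaluation contexts is an established idea for ordinary CbNeed; see Garcia et al.\ \cite{GLS} and Danvy and Zerny \cite{DZ}.

Our count of transitions follows the global analysis of \cite{ABM,AMPS}. It also repairs a step of \cite{AMPS} that overlooks the environment entries created by the flesh (Remark~\ref{rem:count}).

\section{Background: Call-by-Need and Skeletal Call-by-Need}

This section fixes the two strategies, as defined in \cite{AMPS} following \cite{ABM,KPV}.

\paragraph{Terms and Contexts.} Ordinary $\lambda$-terms are called \emph{pure}, and a \emph{value} $v$ is a pure abstraction. Terms may also contain \emph{explicit} substitutions $\es xu$ and \emph{skeletal} substitutions $\sks xv$, the latter written $\langle x{\leftarrow}v\rangle$ in \cite{AMPS}. Both bind $x$ on their left, and $\any xu$ denotes either kind.
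\[
\begin{array}{lrcl}
\text{Terms} & t,u,s &::=& x \mid v \mid tu \mid t\es xu \mid t\sks xv\\
\text{Substitution contexts} & S,F &::=& \hole \mid S\any xu\\
\text{Evaluation contexts} & E &::=& \hole \mid Eu \mid E\any xu \mid E'\pp x\es xE
\end{array}
\]
We write $E\p t$ for plugging, and $E\pp x$ when $E$ does not capture $x$. Evaluation contexts are closed under composition. Terms of the form $S\p v$ are \emph{answers}. The size $|t|$ is the number of constructors of $t$.

\begin{definition}[Skeleton and flesh]
An occurrence of a proper sub-term of a value $v$ is \emph{free} if none of its free variables is bound in $v$. Let $u_1,\dots,u_k$ be the maximal free sub-terms of $v$ that are not variables, from left to right. The \emph{skeleton} $\skel(v)$ is obtained by replacing them with fresh variables $p_1,\dots,p_k$. The \emph{flesh} is $F:=\hole\es{p_1}{u_1}\dots\es{p_k}{u_k}$. We set $\skdec(v):=(\skel(v),F)$.
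\end{definition}

\paragraph{Rewriting Rules.} The following rules are closed under evaluation contexts.
\[
\begin{array}{rcll}
S\p{\lambda x.t}\,u &\mapsto_\dB& S\p{t\es xu}\\
E\pp x\es x{S\p v} &\mapsto_\ls& S\p{E\pp v\es xv}\\
E\pp x\es x{S\p v} &\mapsto_\sk& S\p{F\p{E\pp x\sks x{v'}}} & \text{where }\skdec(v)=(v',F)\\
E\pp x\sks xv &\mapsto_\sub& E\pp v\sks xv
\end{array}
\]
\emph{CbNeed} has rules $\dB$ and $\ls$, and no skeletal substitutions. \emph{Skeletal CbNeed} has rules $\dB$, $\sk$, and $\sub$.

\begin{lemma}[Determinism]\label{l:det}
Both strategies are deterministic, and answers are normal.
\end{lemma}
\begin{proof}
A \emph{decomposition} of $t$ is a way of writing it as $S\p v$, as $E\pp x$, or as $E\p r$ with $r$ an instance of a left-hand side. We show by induction that every $t$ has exactly one. This is clear for variables and values.

The decompositions of $us$ correspond one-to-one to those of $u$, an answer giving a $\dB$-redex at the root. The decompositions of $t=u\any xs$ also correspond to those of $u$, unless $u=E\pp x$. In that case, if the substitution is skeletal, the only decomposition is the $\sub$-redex at the root. If it is explicit, the decompositions of $t$ correspond to those of $s$, an answer giving an $\ls$- or $\sk$-redex at the root.
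\end{proof}

\section{The Exponential Speed-Up}

In this section we separate the two strategies. As in \cite{AMPS}, the \emph{abstract time} of an evaluation is its number of $\dB$ steps, and its \emph{ink space} is the largest size of its terms.

\paragraph{The Family.} Let $\I:=\lambda z.z$ and
\[
t_0:=\I,\qquad t_{n+1}:=\bigl(\lambda f.f\I(f\I)\bigr)(\lambda y.t_n).
\]
Each $t_n$ is closed and has size $12n+2$. The function $\lambda y.t_n$ is called twice, and its whole body is flesh.

\begin{theorem}[Exponential speed-up in time and space]\label{thm:speedup}
The term $t_n$ normalizes in $\bigo(n)$ abstract time and ink space with Skeletal CbNeed, and in $\Omega(2^n)$ abstract time and ink space with CbNeed.
\end{theorem}
\begin{proof}
For each strategy, we show by induction that $t_n$ evaluates to an answer $S\p\I$. By Lemma~\ref{l:det}, this is its only evaluation to normal form. The case $n=0$ is trivial. Below, the \emph{i.h.} is always used inside an evaluation context.

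\emph{CbNeed.} Let $w:=\lambda y.t_n$. Then
\[
\begin{array}{llll}
t_{n+1} &\to_\dB& (f\I(f\I))\es fw\\
&\to_\ls\to_\dB& (t_n\es y\I\,(f\I))\es fw\\
&\to^*& (S\p\I\es y\I\,(f\I))\es fw &(\textit{i.h.})\\
&\to_\dB& S\p{z\es z{f\I}}\es y\I\es fw\\
&\to_\ls\to_\dB& S\p{z\es z{t_n\es{y'}\I}}\es y\I\es fw\\
&\to^*& S\p{z\es z{S'\p\I\es{y'}\I}}\es y\I\es fw &(\textit{i.h.})\\
&\to_\ls& S\p{S'\p{\I\es z\I}\es{y'}\I}\es y\I\es fw.
\end{array}
\]
The abstract time satisfies $T_{n+1}=2T_n+4$, so $T_n=4(2^n-1)$. Every $\dB$ step creates a substitution and no step erases one, so the normal form has size at least $T_n$.

\emph{Skeletal CbNeed.} We have $\skdec(\lambda y.t_n)=(\lambda y.p,\hole\es p{t_n})$ and $\skdec(\I)=(\I,\hole)$. Then
\[
\begin{array}{llll}
t_{n+1} &\to_\dB\to_\sk& (f\I(f\I))\sks f{\lambda y.p}\es p{t_n}\\
&\to_\sub\to_\dB& (p\es y\I\,(f\I))\sks f{\lambda y.p}\es p{t_n}\\
&\to^*& (p\es y\I\,(f\I))\sks f{\lambda y.p}\es p{S\p\I} &(\textit{i.h.})\\
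&\to_\sk\to_\sub& S'\p{\I\es y\I\,(f\I)} & S':=S\p{\hole\sks f{\lambda y.p}\sks p\I}\\
&\to_\dB& S'\p{z\es z{f\I}\es y\I}\\
&\to_\sub\to_\dB& S'\p{z\es z{p\es{y'}\I}\es y\I}\\
&\to_\sub\to_\sk\to_\sub& S'\p{\I\sks z\I\es{y'}\I\es y\I}.
\end{array}
\]
Thus $t_n$ takes $12n$ steps, of which $4n$ are $\dB$ steps. Every copied value has size $2$ and every flesh has at most one substitution, so each step increases the size by at most $2$. The ink space is therefore at most $|t_n|+24n$.
\end{proof}

\section{Computing the Skeleton}

In this section we compute $\skdec(v)$, on a random access machine with unit-cost operations on addresses.

\paragraph{Representation.} As in \cite{AMPS}, a variable is a memory cell. A pure term is a tree, whose abstractions and variable occurrences point to the cells of their variables. Distinct binders have distinct cells. Each cell has a scratch field, which is blank between operations.

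\paragraph{One Integer per Node.} Fix a value $v$, and let $d(u)$ be the distance of a node $u$ from the root of $v$. For a variable occurrence $x$, let $\low(x)$ be the depth of its binder if this is in $v$, and $\infty$ otherwise. Extend this by
\[
\low(\lambda x.u):=\low(u),\qquad \low(us):=\min(\low(u),\low(s)).
\]

\begin{lemma}[Freeness test]\label{l:low}
A proper sub-term $u$ of $v$ is free if and only if $\low(u)\ge d(u)$.
\end{lemma}
\begin{proof}
Take a variable occurrence in $u$ whose binder is in $v$. The binder is an ancestor of the occurrence. So either it is a node of $u$, and has depth at least $d(u)$, or it is a strict ancestor of $u$, and has smaller depth. By definition, $u$ is free exactly when the second case never happens.
\end{proof}

\begin{proposition}[Linear-time decomposition]\label{p:skel}
$\skdec(v)$ can be computed in time $\bigo(|v|)$.
\end{proposition}
\begin{proof}
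A first traversal computes $d$ on the way down and $\low$ on the way up. While it is below a binder, it keeps the depth of that binder in the scratch field of the bound variable; a blank field means $\infty$. A second traversal descends from the root and stops at free sub-terms, which Lemma~\ref{l:low} recognizes in constant time. It moves those that are not variables to the flesh, leaving fresh variables in their place.
\end{proof}

This is all that the machine needs. For completeness, we also derive the sharper bound that \cite{AMPS} obtain with the backward pointers of \cite{SW}. It is not used later.

\begin{proposition}[With backward pointers]
If nodes point to their parents, and abstractions to the occurrences of their variables, then $\skdec(v)$ can be computed in time $\bigo(|\skel(v)|)$.
\end{proposition}
\begin{proof}
Let $N$ be the set of nodes of $v$ that belong to no free sub-term. We claim that $N$ is the set of nodes reachable from the root along these two kinds of pointers.

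The set $N$ contains the root and is closed under parents. If $a\in N$ binds an occurrence $o$, then no node on the path from $a$ (excluded) to $o$ is free, so $o\in N$. Hence every reachable node is in $N$. Conversely, a node $u\in N$ other than the root is not free, so it contains an occurrence $o$ bound by a strict ancestor $a\in N$. By induction on the depth, $a$ is reachable. From $a$ we reach $o$, and then $u$.

There are at most $2|N|$ such pointers within $N$, so a graph search marks $N$ in time $\bigo(|N|)$. The maximal free sub-terms are the unmarked children of marked nodes, and $|N|\le|\skel(v)|$.
\end{proof}

\section{The Skeletal MAD}

In this section we recall the machine of \cite{AMPS} and prove that it performs exactly the steps of Skeletal CbNeed.

\paragraph{States and Transitions.} A state $(u,K,H)$ has three components, in which all terms are pure:
\begin{itemize}
\item the \emph{code} $u$;
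\item the \emph{stack} $K$, a list of terms and of \emph{markers} $\#x$, with its top on the left;
\item the \emph{environment} $H$, a list of \emph{entries} $\es xu$, $\sks xv$, and $\es x\cdot$, the last kind being called \emph{placeholders}.
\end{itemize}
We let $A$ range over environments without placeholders, and $G$ over environments that are empty or end with a placeholder. Every environment factors uniquely as $GA$. A substitution context is identified with the list of its substitutions, and $t^\alpha$ is a copy of $t$ with fresh and pairwise distinct binders. The initial state of a closed pure term $t$ is $(t^\alpha,\epsilon,\epsilon)$, and the transitions are:
\[
\begin{array}{llll}
(tu,\ K,\ H) &\leadsto_{\sea_1}& (t,\ u{:}K,\ H)\\
(\lambda x.t,\ u{:}K,\ GA) &\leadsto_\beta& (t,\ K,\ G\es xuA)\\
(x,\ K,\ H\es xuA) &\leadsto_{\sea_2}& (u,\ \#x{:}K,\ H\es x\cdot A) & u\text{ not a value}\\
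(v,\ \#x{:}K,\ H\es x\cdot A) &\leadsto_{\sea_3}& (x,\ K,\ H\es xvA)\\
(x,\ K,\ H\es xvA) &\leadsto_\sk& (x,\ K,\ H\sks x{v'}FA) & \skdec(v)=(v',F)\\
(x,\ K,\ H\sks xvA) &\leadsto_\sub& (v^\alpha,\ K,\ H\sks xvA)
\end{array}
\]
A \emph{run} $r$ of $t$ is a finite sequence of transitions from its initial state, and $|r|_a$ is the number of $a$-transitions in $r$. A state is \emph{final} if it has no transition.

This is the Skeletal MAD, written with Sestoft's update markers \cite{Ses}. In \cite{AMPS}, the stack and the environment are cut at the markers and placeholders, and the suspended pieces are stored in a \emph{chain}. Their state with code $u$, stack $K_0$, environment $A_0$, and chain $(x_k,K_k,A_k\es{x_k}\cdot)\cdots(x_1,K_1,A_1\es{x_1}\cdot)$ is our
\[
(u,\ \ K_0\,\#x_1\,K_1\cdots\#x_k\,K_k,\ \ A_k\es{x_k}\cdot\cdots A_1\es{x_1}\cdot A_0).
\]
Under this change of notation, the six transitions are the same.

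\paragraph{Evaluation Contexts as States.} Every evaluation context determines a stack and an environment:
\[
\begin{array}{c|cccc}
 & \hole & Eu & E\any xu & E'\pp x\es xE\\\hline
\stk & \epsilon & \stk(E)\,u & \stk(E) & \stk(E)\,\#x\,\stk(E')\\
\env & \epsilon & \env(E) & \env(E)\any xu & \env(E')\es x\cdot\env(E)
\end{array}
\]
In particular, $\stk(S)=\epsilon$ and $\env(S)=S$. If $\env(E)=GA$, then
\begin{equation}\label{eq:comp}
\stk(E\p{E_0})=\stk(E_0)\,\stk(E),\qquad \env(E\p{E_0})=G\,\env(E_0)\,A.
\end{equation}
This follows by induction on $E$: the second production changes neither $G$ nor $A$, the third extends $A$ on the right, and the fourth extends $G$ on the left.

\begin{definition}[Focus]
A pair $(E,u)$ is a \emph{focus} if $E\p u$ is closed and has pairwise distinct binders, and if $u$ and all the terms $s$ used to generate $E$, in productions $E's$ and $E'\any xs$, are pure. Its state is $\lfloor E,u\rfloor:=(u,\stk(E),\env(E))$.
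\end{definition}

The state of a focus has at most one entry per variable. So it has at most one transition, up to the choice of fresh names.

\begin{lemma}[One step]\label{l:step}
Let $(E,u)$ be a focus. Either $u$ is a value and $E$ is a substitution context, in which case $\lfloor E,u\rfloor=(u,\epsilon,E)$ is final, or there is a focus $(E',u')$ such that one of the following holds:
\begin{enumerate}
\item $\lfloor E,u\rfloor$ goes to $\lfloor E',u'\rfloor$ by $\sea_1$ or $\sea_2$, and $E\p u=E'\p{u'}$;
\item $\lfloor E,u\rfloor$ goes to $\lfloor E',u'\rfloor$ by $\beta$, $\sk$, $\sea_3$ followed by $\sk$, or $\sub$, and $E\p u\to E'\p{u'}$ by $\dB$, $\sk$, $\sk$, or $\sub$ respectively.
\end{enumerate}
\end{lemma}
\begin{proof}
The cases are listed below. In rows 3 and 5, $\skdec(v)=(v',F)$. In row 4, $s$ is not a value.
\[
\begin{array}{c|ll|l|ll}
& E & u & \text{Transitions} & E' & u'\\\hline
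1& E & ts & \sea_1 & E\p{\hole s} & t\\
2& E_1\p{Ss} & \lambda x.t & \beta & E_1\p{S\p{\hole\es xs}} & t\\
3& E_1\p{E_2\pp x\es xS} & v & \sea_3,\ \sk & E_1\p{S\p{F\p{E_2\sks x{v'}}}} & x\\
4& E_1\p{E_2\es xs} & x & \sea_2 & E_1\p{E_2\pp x\es x\hole} & s\\
5& E_1\p{E_2\es xv} & x & \sk & E_1\p{F\p{E_2\sks x{v'}}} & x\\
6& E_1\p{E_2\sks xv} & x & \sub & E & v^\alpha
\end{array}
\]
\emph{The list is exhaustive.} If $u$ is a value, move outwards from the hole across the largest substitution context $S$. We reach either the root (the final case), an argument (row 2), or the substitution that contains the hole (row 3). If $u$ is a variable $x$, then it is bound by $E$, since $E\p u$ is closed. Only the production $E_2\any xs$ can bind it, which gives rows 4--6.

\emph{Terms.} Rows 1 and 4 leave the plugged term unchanged. The other rows are instances of the rewriting rules, with no renaming needed since binders are distinct. The pair $(E',u')$ is a focus because steps preserve closedness, new binders are fresh, and $s$, $t$, $v$, $v'$, and the contents of $F$ are pure.

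\emph{States.} Let $K_i:=\stk(E_i)$, $G_1A_1:=\env(E_1)$, and $H_2:=\env(E_2)$. Row 6 does not change the context. For the other rows, \eqref{eq:comp} gives
\[
\begin{array}{c|ll|ll}
& \stk(E) & \env(E) & \stk(E') & \env(E')\\\hline
1& K & H & s{:}K & H\\
2& s{:}K_1 & G_1SA_1 & K_1 & G_1\es xsSA_1\\
3& \#x{:}K_2K_1 & G_1H_2\es x\cdot SA_1 & K_2K_1 & G_1H_2\sks x{v'}FSA_1\\
4& K_2K_1 & G_1H_2\es xsA_1 & \#x{:}K_2K_1 & G_1H_2\es x\cdot A_1\\
5& K_2K_1 & G_1H_2\es xvA_1 & K_2K_1 & G_1H_2\sks x{v'}FA_1
\end{array}
\]
and in row 6 the environment is $G_1H_2\sks xvA_1$. In each row, the listed transitions apply and have exactly this effect.
\end{proof}

The next theorem takes the place of the bisimulation up to structural equivalence of \cite{AMPS}. The only transition from the target of a $\sea_3$ transition is the $\sk$ of row 3, so we may restrict to runs that do not end with $\sea_3$.

\begin{theorem}[Lock-step]\label{thm:lock}
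Let $t$ be a closed pure term.
\begin{enumerate}
\item Every run of $t$ not ending with $\sea_3$ ends in a state $\lfloor E,u\rfloor$ such that $t\to^*E\p u$ in Skeletal CbNeed. The $\dB$, $\sk$, and $\sub$ steps of this evaluation match, in order, the $\beta$, $\sk$, and $\sub$ transitions of the run.
\item If that state is final, it has the form $(v,\epsilon,S)$, and $S\p v$ is the normal form of $t$.
\item Every finite Skeletal CbNeed evaluation of $t$ is matched by a run in this way.
\end{enumerate}
\end{theorem}
\begin{proof}
The initial state is $\lfloor\hole,t^\alpha\rfloor$. Points 1 and 2 follow by iterating Lemma~\ref{l:step}, as answers are normal.

For Point 3, note that Case 1 of Lemma~\ref{l:step} cannot repeat forever: $\sea_2$ turns an entry into a placeholder, and $\sea_1$ shrinks the code without touching the environment. So from a focus whose term is not normal, the machine reaches Case 2 and performs a step of the strategy. By Lemma~\ref{l:det}, it is the only possible step.
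\end{proof}

\section{Complexity Analysis}

In this section we bound the number of transitions and the cost of each. Fix a run $r$ of $t$, and let $n:=|t|$ and $b:=|r|_\beta$.

\begin{lemma}[Sub-term property]\label{l:size}
Every term in the code, stack, or environment of a state of $r$ has size at most $n$.
\end{lemma}
\begin{proof}
Every term in the target of a transition is a variable, a skeleton of a term of the source, or a (possibly renamed) sub-term of a term of the source. None of these increases the maximal size.
\end{proof}

\begin{proposition}[Number of transitions]\label{p:count}\leavevmode
\begin{enumerate}
\item $|r|_{\sea_3}\le 2b$.
\item $|r|_\sub\le 3b+1$ and $|r|_\sk\le 3b+2$.
\item $|r|_{\sea_1}\le n\,(1+|r|_\sub)$ and $|r|_{\sea_2}\le b+n\,|r|_\sk$.
\end{enumerate}
\end{proposition}
\begin{proof}
Say that $\sea_2$ \emph{opens} the entry that it turns into a placeholder. An entry is opened at most once, since from then on it is a placeholder or contains a value.
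\begin{enumerate}
\item Each $\sea_3$ pops a marker, which was pushed when an entry $\es xu$ was opened. There are two cases.
\begin{itemize}
\item \emph{$u$ is a variable.} The entry was created by $\beta$, because no entry of a flesh contains just a variable. There are at most $b$ such markers.
\item \emph{$u$ is an application.} The next transition pushed an argument directly on top of the marker, and a $\beta$ transition popped this argument before the marker was popped. Different markers have different such arguments, so again there are at most $b$.
\end{itemize}
\item After $\sub$ the code is a value, so the next transition, if any, is $\beta$ or $\sea_3$. After $\sk$, the next transition, if any, is $\sub$.
\item Consider the number of application nodes in the state. It is initially at most $n$, and each $\sea_1$ decreases it by one. Only $\sub$ increases it, by at most $n$ (Lemma~\ref{l:size}). This bounds $\sea_1$. For $\sea_2$, count the entries: $\beta$ creates one, and $\sk$ creates at most $n$.\qedhere
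\end{enumerate}
\end{proof}

\begin{remark}\label{rem:count}
The corresponding proof in \cite{AMPS} uses $|r|_{\sea_2}\le b$ and $|r|_{\sea_3}\le b$, on the grounds that only $\beta$ creates non-value entries. But $\sk$ creates such entries too, and both inequalities can fail. The complete run of $(\lambda i.(\lambda f.fi)(\lambda x.x(ii)(ii)(ii)))\I$ has $b=9$ and $|r|_{\sea_2}=|r|_{\sea_3}=10$. The application case of Point 1 accounts for these entries.
\end{remark}

\begin{lemma}[Cost of single transitions]\label{l:cost}
Each $\sk$ or $\sub$ transition of $r$ can be implemented in time $\bigo(n)$, and each other transition in time $\bigo(1)$.
\end{lemma}
\begin{proof}
Store the entry of $x$ in the cell of $x$, so that it is found in constant time. By Lemma~\ref{l:step}, the entry of the code variable always exists, is unique, and has no placeholder on its right, so nothing has to be searched or tested.

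The stack is a linked list. The environment is a singly linked list of cells that starts with a dummy cell. A register points to the last placeholder, or to the dummy cell if there is none. Transition $\sea_2$ saves the register in the marker and sets it to $x$, transition $\sea_3$ restores it, and $\beta$ links its new entry just after the cell that it points to. Thus $\sea_1$, $\sea_2$, $\sea_3$, and $\beta$ update a constant number of pointers.

Transition $\sk$ computes $\skdec(v)$ by Proposition~\ref{p:skel} and links the flesh after the cell of $x$. Transition $\sub$ copies $v$ in one traversal. While this traversal is below a binder, the scratch field of the bound variable points to its fresh copy. Both transitions take time $\bigo(|v|)$, and $|v|\le n$ by Lemma~\ref{l:size}.
\end{proof}

\begin{theorem}[Bi-linear overhead]\label{thm:main}
Every Skeletal MAD run $r$ of a closed $\lambda$-term $t$ can be implemented on random access machines in time $\bigo(|t|\cdot(|r|_\beta+1))$. Consequently, a Skeletal CbNeed evaluation of $t$ with $b$ $\dB$ steps can be implemented in time $\bigo(|t|\cdot(b+1))$, and if it ends in a normal form, that term is computed within the same bound.
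\end{theorem}
\begin{proof}
Initialization copies $t$, in time $\bigo(n)$. By Proposition~\ref{p:count} and Lemma~\ref{l:cost}, the run has $\bigo(b+1)$ transitions of cost $\bigo(n)$, and $\bigo(n(b+1))$ transitions of cost $\bigo(1)$. The second claim follows from Theorem~\ref{thm:lock}.
\end{proof}

\section{Conclusions}

The bi-linear bound for Skeletal CbNeed rests on three elementary facts. Free sub-terms are recognized by a minimum of binder depths, machine states encode evaluation contexts, and each update of an entry can be charged to a $\beta$ transition. In particular, the bound holds with ordinary syntax trees and singly linked lists. Backward pointers can make an individual skeletonization cheaper, but neither the bi-linear overhead nor the exponential speed-up depends on them.

\end{document}
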